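\documentclass[10pt,twoside]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[OT2,T1]{fontenc}

\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\newtheorem*{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bq}{\mathbb Q}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bg}{\mathbb G}
\newcommand{\co}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\J}{\mathcal J}
\newcommand{\I}{\mathcal I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fY}{\mathfrak Y}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cok}{coker}
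\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Haar measures and arithmetic surfaces]{Haar measures and the Zeta function of an arithmetic surface at $s=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flach and Siebel proved that the conjectural formulas for the vanishing order and the leading coefficient at $s=1$ of the Zeta function of an arithmetic surface are equivalent to the Birch and Swinnerton-Dyer conjecture for the Jacobian of its generic fibre. We give a short proof of this theorem in the same generality. A single volume computation replaces the comparison of the surface with the N\'eron model, and Cassels--Tate duality replaces duality on the surface.
\end{abstract}

\maketitle

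\section{Introduction}

Let $\X$ be an arithmetic surface, that is, a connected regular scheme of dimension two which is proper and flat over $\bz$. Then $H^0(\X,\co_\X)$ is the ring of integers $\co_F$ of a number field $F$, and the generic fibre $X$ is a smooth, projective, geometrically connected curve over $F$. Let $g$ be its genus and $J$ its Jacobian, and put
\[ \zeta(H^1,s)=\frac{\zeta_F(s)\zeta_F(s-1)}{\zeta(\X,s)}.\]
Flach and Siebel \cite{FS} gave the special value conjecture of Flach and Morin \cite{FM} for $\X$ at $s=1$ the following form. The group $\Br(\X)$ is finite, $\zeta(H^1,s)$ continues meromorphically to $s=1$, and its order and leading coefficient there are
\begin{align}
\ord_{s=1}\zeta(H^1,s)&=\rank\Pic^0(\X),\label{ordX}\\
\zeta^*(H^1,1)&=\#\Br(\overline{\X})\cdot\delta^2\cdot\Omega(\X)\cdot\Delta\bigl(\Pic^0(\X)/\Pic(\co_F)\bigr)\prod_{v\text{ real}}\frac{\#\Phi_v}{\delta_v\delta'_v}.\label{leadX}
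\end{align}
The Birch and Swinnerton-Dyer conjecture says that $\Sha(J)$ is finite, that $L(J,s)$ continues to $s=1$, and that
\begin{align}
\ord_{s=1}L(J,s)&=\rank J(F),\label{ordJ}\\
L^*(J,1)&=\#\Sha(J)\cdot\Omega(\J)\cdot\Delta(J(F))\prod_{\text{all }v}\#\Phi_v.\label{leadJ}
\end{align}

The notation is as follows. $\Pic^0$ consists of the classes of degree zero on the generic fibre. The index and period of $X$ are $\delta$ and $\delta'$, and those of $X_v=X\otimes_F F_v$ are $\delta_v$ and $\delta_v'$. The group $\Br(\overline{\X})$ is the kernel of $\Br(\X)\to\bigoplus_{v\text{ real}}\Br(X_v)$. The N\'eron model of $J$ is $\J$. For finite $v$ the group of rational components of its fibre at $v$ is $\Phi_v$, and for infinite $v$ we set $\Phi_v=\pi_0J(F_v)$. For a finitely generated abelian group $N$ with a real symmetric pairing,
\[\Delta(N)=|\det\langle b_i,b_j\rangle|\,/\,(\#N_{tor})^2,\]
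where the $b_i$ form a basis modulo torsion. The pairing is the Arakelov intersection pairing in (\ref{leadX}) and the N\'eron--Tate pairing in (\ref{leadJ}). Finally, let $\fg=H^1(X,\co_X)=\Lie J$, let $M=H^1(\X,\co_\X)$, and let $\overline M$ be the image of $M$ in $\fg$. Then $\overline M$, $\Lambda=\Lie\J$ and $\Gamma=H^1(\X(\bc),2\pi i\bz)^{G_\br}$ are lattices in $\fg\otimes_\bq\br$, and the period determinants are
\begin{equation}
\Omega(\X)=\#M_{tor}\cdot\frac{\covol\Gamma}{\covol\overline M},\qquad \Omega(\J)=\frac{\covol\Gamma}{\covol\Lambda}.\label{periods}
\end{equation}

The purpose of this note is to give a short proof of the main result of \cite{FS}.

\begin{theorem}[Flach--Siebel] Let $\X$ be any arithmetic surface.
\begin{itemize}
\item[a)] The function $Q(s)=\zeta(H^1,s)/L(J,s)$ is meromorphic on $\bc$, and its order at $s=1$ is $\rank\Pic^0(\X)-\rank J(F)$.
\item[b)] $\Br(\X)$ is finite if and only if $\Sha(J)$ is finite.
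\item[c)] If these groups are finite, then $Q^*(1)$ is the right hand side of (\ref{leadX}) divided by the right hand side of (\ref{leadJ}).
\end{itemize}
Thus (\ref{ordX}) is equivalent to (\ref{ordJ}), and (\ref{leadX}) is equivalent to (\ref{leadJ}).
\end{theorem}

We assume neither a section nor cohomological flatness, $F$ may have real places, and no power of $2$ is ignored. As in \cite{FS}[\S5], the conjecture for $\X$ means (\ref{ordX}) and (\ref{leadX}), with the Arakelov pairing. Sections 2--4 of \cite{FS} extract these formulas from the Weil-\'etale formalism. We do not revisit that derivation, and we use no result of \cite{FS}.

Comparisons of this kind begin with Artin and Tate \cite{Tate}, and were developed for surfaces over finite fields in \cite{Gordon} and \cite{LLR}. The proof in \cite{FS} matches the two formulas term by term. At a bad place it compares Euler factors by $l$-adic cohomology, computes $\#\Phi_v$ by a theorem of Bosch and Liu \cite{BL}, and compares $M$ with $\Lambda$ by a theorem of Liu, Lorenzini and Raynaud \cite{LLR}[Thm.~3.1]. Globally it needs Geisser's formula \cite{Geisser} for the order of the Brauer group, extended to fields with real places. This extension is obtained from Saito's duality for arithmetic surfaces \cite{Saito1}, products of motivic complexes and Artin--Verdier topoi. Later, Lichtenbaum and Ramachandran \cite{LR} treated a related conjecture of Lichtenbaum, and together with Suzuki \cite{LRS} they gave two proofs of the analogue over finite fields. Both proofs in \cite{LRS} again use the theorem of Liu, Lorenzini and Raynaud.

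We need none of these tools. The main observation is that only the product of the three local comparisons matters, and that the product is easier than its factors. It amounts to a formula for the Haar measure of $J(F_v)$, which one can prove by counting line bundles on a curve over a finite ring. The use of measures goes back to Tate's formulation of the conjecture \cite{Tate}[\S1]. The device of comparing $\co^\times$ with $\co$, by the exponential and along nilpotent ideals, is used in \cite{FS}[\S2] for a different purpose, the computation of a correction factor.

In the global part we follow Geisser's count, arranged as an Euler characteristic. The exactness statement for which he invokes duality on $\X$ is a form of a theorem on zero-cycles due to Saito \cite{Saito2} and Colliot-Th\'el\`ene \cite{CT}. We prove it from Cassels--Tate duality for $J$, so that real places need no separate treatment. The idea of passing to a torsor under $J$ and applying Manin's theorem is that of Eriksson and Scharaschkin \cite{ES}, who used it for zero-cycles of degree one. Under restrictions on the local indices or periods, Milne \cite{Milne81} and Gonzalez-Aviles \cite{GA} had already computed $\#\Br(\overline\X)$ by means of the Cassels--Tate pairing.

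Section \ref{sec:local} contains the local volume formula and section \ref{sec:brauer} the formula for the order of the Brauer group. In section \ref{sec:proof} we multiply them.

\section{The volume of the Jacobian at a finite place}\label{sec:local}

Fix a place $v$ above a prime $p$. Put $K=F_v$, let $R$ be its ring of integers, and let $k$ be the residue field, of cardinality $q$. The scheme $\Y=\X\otimes_{\co_F}R$ is regular, and $H^0(\Y,\co)=R$. Write its special fibre as $Y=\sum_{i=1}^m d_iY_i$, and let $r_i$ be the degree over $k$ of the field of constants of the normalization of $Y_i$. The Euler factor of $\zeta(H^1,s)$ at $v$ is
\[\zeta_v(H^1,s)=\frac{1}{(1-q^{-s})(1-q^{1-s})\,\zeta(Y,s)}.\]
With $V_v=(\bigoplus_i\bz Y_i)/\bz Y$ we have the exact sequence of divisor class groups
\begin{equation}0\to V_v\to\Pic^0(\Y)\to\Pic^0(X_v)\to0.\label{localpic}\end{equation}
The intersection number $D\cdot E$, taken over $k$, is negative definite on $V_v\otimes\br$ \cite{Liu}[Thm.~9.1.23]. We form $\Delta(V_v)$ with the Arakelov pairing $(D\cdot E)\log q$, and we put $\alpha_v=[J(K):\Pic^0(X_v)]$.

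Let $\mu_v$ be a Haar measure on $\fg_K=\fg\otimes_FK$. For an abelian group $G$ with a homomorphism $\ell:G\to\fg_K$ which has finite kernel and compact open image, put
\[\vol(G)=\#\ker(\ell)\cdot\mu_v(\ell(G)).\]
Suppose that $\ell$ factors as $G\xrightarrow{u}G'\to\fg_K$, where $u$ has finite kernel and cokernel. By the kernel-cokernel sequence, $\vol(G')$ is then defined, and
\begin{equation}\vol(G')=\vol(G)\cdot\#\cok(u)/\#\ker(u).\label{volrule}\end{equation}
We normalize $\mu_v$ by $\vol(H^1(\Y,\co))=1$. For $J(K)$, and for groups mapping to it, $\ell$ is given by the logarithm $\log_J:J(K)\to\fg_K$.

\begin{prop}\label{localprop} One has $\delta_v=\gcd(d_ir_i)$. The function $\zeta_v(H^1,s)$ has order $m-1=\rank V_v$ at $s=1$, and
\begin{equation}\zeta_v^*(H^1,1)\cdot\vol(J(K))=\alpha_v\,\delta_v\,\Delta(V_v).\label{localformula}\end{equation}
\end{prop}

\begin{proof} Let $U$ be the kernel of the map
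\[\iota:\Pic(\Y)\to\bz^m,\qquad L\mapsto(L\cdot Y_i)_i.\]
By Lemma \ref{volU} below, the image of $\iota$ is $\bigoplus_i r_i\bz$, and
\[\vol(U)=(1-q^{-1})\lim_{s\to1}\zeta(Y,s)\prod_i(1-q^{r_i(1-s)}).\]
Therefore $\zeta_v(H^1,s)$ has order $m-1$, and
\begin{equation}\zeta_v^*(H^1,1)\cdot\vol(U)=(\log q)^{m-1}\prod_ir_i.\label{zetaU}\end{equation}

It remains to pass from $U$ to $J(K)$. The generic degree of $L$ is $L\cdot Y=\epsilon(\iota L)$, where $\epsilon(x)=\sum d_ix_i$. This gives $\delta_v=\gcd(d_ir_i)$. Put $d=\gcd(d_i)$. Since $\epsilon$ maps $\bz^m$ onto $d\bz$ and $\iota\Pic(\Y)$ onto $\delta_v\bz$, we have
\[[\ker\epsilon:\iota\Pic^0(\Y)]=(d/\delta_v)\prod_ir_i.\]
Now $\ker\epsilon=\Hom(V_v,\bz)$, and the restriction of $\iota$ to $V_v$ is given by the intersection form. As this form is definite, $U\cap V_v$ is the torsion subgroup of $V_v$, which has order $d$, and
\[[\ker\epsilon:\iota V_v]=d^2\Delta(V_v)/(\log q)^{m-1}.\]
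By (\ref{localpic}), the map $U\to\Pic^0(X_v)$ has kernel $U\cap V_v$ and cokernel $\iota\Pic^0(\Y)/\iota V_v$. So (\ref{volrule}) gives
\[\vol(\Pic^0(X_v))=\vol(U)\cdot\frac{\delta_v\,\Delta(V_v)}{(\log q)^{m-1}\prod_ir_i}.\]
In particular $\alpha_v$ is finite. Multiplying by $\alpha_v$ and using (\ref{zetaU}), we obtain (\ref{localformula}).
\end{proof}

The computation of $\vol(U)$ rests on the class number formula for curves, in a form which allows singularities and nilpotents. In the rest of this section cohomology is Zariski cohomology, so that $H^2$ vanishes on a Noetherian space of dimension one.

\begin{lemma}\label{classnumber} Let $Z$ be proper of pure dimension one over a finite ring. Let $\tilde Z_1,\dots,\tilde Z_m$ be the normalizations of its reduced irreducible components, and let the field of constants of $\tilde Z_i$ have $q_i$ elements. The map $\Pic(Z)\to\bz^m$ given by the degrees on the $\tilde Z_i$, each over its field of constants, is surjective with finite kernel $U(Z)$, and
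\[\lim_{s\to1}\zeta(Z,s)\prod_i(1-q_i^{1-s})=w(Z):=\frac{\#U(Z)}{\#H^0(Z,\co^\times)}\cdot\frac{\#H^0(Z,\co)}{\#H^1(Z,\co)}.\]
\end{lemma}

\begin{proof} Suppose first that $Z=\tilde Z_i$, of genus $\gamma$ and class number $h$. The degree is surjective by F.~K.~Schmidt's theorem, and both sides equal $hq_i^{1-\gamma}/(q_i-1)$ by the usual class number formula. So the lemma holds for $\tilde Z=\coprod\tilde Z_i$.

Next let $Z$ be reduced, with normalization $\nu:\tilde Z\to Z$. Let $A\subseteq\tilde A$ be the finite rings of functions on the subschemes of $Z$ and $\tilde Z$ defined by the conductor. The sheaves $\nu_*\co^\times/\co^\times$ and $\nu_*\co/\co$ have finite support, with global sections $\tilde A^\times/A^\times$ and $\tilde A/A$. We get an exact sequence
\[0\to H^0(Z,\co^\times)\to H^0(\tilde Z,\co^\times)\to\tilde A^\times/A^\times\to\Pic(Z)\to\Pic(\tilde Z)\to0\]
and its additive analogue. The assertions about the degree follow. A finite ring is a product of local rings, so $\#A/\#A^\times=\zeta(\Spec A,1)$, and likewise for $\tilde A$. Hence
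\[\frac{w(Z)}{w(\tilde Z)}=\frac{\#(\tilde A^\times/A^\times)}{\#(\tilde A/A)}=\frac{\zeta(\Spec A,1)}{\zeta(\Spec\tilde A,1)}.\]
This is the value of $\zeta(Z,s)/\zeta(\tilde Z,s)$ at $s=1$, because $\nu$ is an isomorphism away from the conductor. So the lemma holds for reduced $Z$.

Finally, let $Z'\subseteq Z$ be defined by an ideal $\I$ of square zero. Then $1+\I\cong\I$, so there is an exact sequence
\[0\to H^0(\I)\to H^0(Z,\co^\times)\to H^0(Z',\co^\times)\to H^1(\I)\to\Pic(Z)\to\Pic(Z')\to0.\]
The same finite groups $H^i(\I)$ occur in the additive analogue, whence $w(Z)=w(Z')$. The Zeta functions agree too, so the lemma for $Z'$ implies the lemma for $Z$. Every $Z$ is reached from $Z_{red}$ by finitely many such steps.
\end{proof}

\begin{lemma}\label{volU} The image of $\iota$ is $\bigoplus_ir_i\bz$. The volume of $U=\ker\iota$ is defined, and
\[\vol(U)=(1-q^{-1})\lim_{s\to1}\zeta(Y,s)\prod_i(1-q^{r_i(1-s)}).\]
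\end{lemma}

\begin{proof} Let $\fY$ be the $p$-adic completion of $\Y$, let $\I=p^2\co_\fY$, and let $Z=\Y\otimes R/p^2$. By the theorem on formal functions and Grothendieck's existence theorem \cite{EGA}[4.1.5, 5.1.4], $\Y$ and $\fY$ have the same coherent cohomology and the same Picard group. Since $\co_\fY$ is $p$-adically complete and has no $p$-torsion, the exponential series is an isomorphism $\I\cong1+\I$. Thus $\I$ is the kernel both of $\co_\fY\to\co_Z$ and of $\co_\fY^\times\to\co_Z^\times$. With $H=H^1(\fY,\I)$ we obtain exact sequences
\begin{gather*}
0\to R/p^2\to H^0(Z,\co)\to H\xrightarrow{\,a\,}H^1(\Y,\co)\to H^1(Z,\co)\to0,\\
0\to(R/p^2)^\times\to H^0(Z,\co^\times)\to H\xrightarrow{\,e\,}\Pic(\Y)\to\Pic(Z)\to0.
\end{gather*}
The number $L\cdot Y_i$ is $r_i$ times the degree of $L$ on $\tilde Z_i$. So Lemma \ref{classnumber} gives the image of $\iota$, and the second sequence stays exact when $\Pic(\Y)$ and $\Pic(Z)$ are replaced by $U$ and $U(Z)$.

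We claim that $a$ and $\log_J\circ\,e$ induce the same map $H\to\fg_K$. Let $c$ be a \v Cech cocycle with values in $\I$, and let $R\langle t\rangle$ be the $p$-adic completion of $R[t]$. By the existence theorem, the cocycle $\exp(tc)$ defines a line bundle on $\Y\otimes_RR\langle t\rangle$, trivial at $t=0$. It therefore defines a point of $J$ with values in $R\langle t\rangle[1/p]$, so the homomorphism $R\to J(K)$, $t\mapsto e(tc)$, is analytic. Modulo $t^2$ the cocycle is $1+tc$. By the definition of the identification $\Lie J=H^1(X,\co_X)$, the derivative at $0$ is thus $a(c)$. An additive analytic map is linear, so $\log_Je(tc)=t\,a(c)$. This proves the claim.

We may now apply (\ref{volrule}) to both sequences, with the same $\vol(H)$:
\[1=\vol(H)\,\frac{\#H^1(Z,\co)\cdot\#(R/p^2)}{\#H^0(Z,\co)},\qquad
\vol(U)=\vol(H)\,\frac{\#U(Z)\cdot\#(R/p^2)^\times}{\#H^0(Z,\co^\times)}.\]
Dividing gives $\vol(U)=(1-q^{-1})\,w(Z)$. Since $\zeta(Z,s)=\zeta(Y,s)$, Lemma \ref{classnumber} completes the proof.
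\end{proof}

\section{The order of the Brauer group}\label{sec:brauer}

In this section $v$ runs through all places of $F$, and $N^*=\Hom(N,\bq/\bz)$. Let $P=\Pic_{X/F}$. For $K=F$ or $F_v$ we have $H^3(K,\bg_m)=0$ and $\Br(X_{\overline K})=0$. The Hochschild--Serre spectral sequence and the sequence $0\to J\to P\to\bz\to0$ therefore give exact sequences
\begin{gather}
0\to\Pic(X_K)\to P(K)\to\Br(K)\to\Br(X_K)\to H^1(K,P)\to0,\label{hs}\\
P(K)\xrightarrow{\deg}\bz\to H^1(K,J)\to H^1(K,P)\to0.\label{degseq}
\end{gather}
Put $\alpha=[J(F):\Pic^0(X)]$. It is finite because $J(F)$ is finitely generated and $\Br(F)$ is torsion. Comparing degrees on $\Pic(X)$ and $P(F)$, we find
\begin{equation}\#\ker(\Br(F)\to\Br(X))=[P(F):\Pic(X)]=\alpha\delta/\delta'.\label{kappa}\end{equation}
The same identity holds over each $F_v$. By Proposition \ref{localprop} we have $\delta_v=1$, hence $\delta_v'=1$, whenever the fibre at $v$ is smooth.

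For $b\in\Br(X_K)$ and a closed point $x$ of $X_K$, let $b(x)\in\Br(K)$ be the corestriction of $b|_x$. Extended linearly, this gives the evaluation pairing $\Br(X_K)\times\Pic(X_K)\to\Br(K)$. A constant class $c$ satisfies $c(z)=\deg(z)\,c$. For a $J$-torsor $T$, let $\Br_{1/2}(T)$ be the group of classes in $\ker(\Br(T)\to\Br(T_{\overline F}))$ whose image in $H^1(F,\Pic T_{\overline F})$ comes from $H^1(F,\Pic^0T_{\overline F})$. Here $\Pic^0T_{\overline F}$ consists of the classes algebraically equivalent to zero.

We use the following classical results.

\smallskip
\noindent(I) (Artin, Grothendieck; see \cite{Milne81}[Lemma 2.6].) The sequence
\[0\to\Br(\X)\to\Br(X)\to\bigoplus_{v\text{ finite}}\Br(X_v)\]
is exact. Hence $\Br(\overline\X)$ is the kernel of $\Br(X)\to\bigoplus_v\Br(X_v)$.

\smallskip
\noindent(II) (Tate, Lichtenbaum \cite{Li}, and Witt for real $v$; see \cite{GA}[\S1].) Tate's pairing identifies $H^1(F_v,J)^*$ with $J(F_v)$, or with $\pi_0J(F_v)$ if $v$ is infinite. If $a\in H^1(F_v,J)$ and $b\in\Br(X_v)$ have the same image in $H^1(F_v,P)$, then the pairing of $a$ with $z\in\Pic^0(X_v)$ is $\inv_vb(z)$, for a suitable choice of sign of the autoduality of $J$. Moreover $\alpha_v=\delta_v'$.

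\smallskip
\noindent(III) (Cassels, Tate \cite{ADT}[I.6.13, I.6.14]; Manin \cite{Manin}[Thm.~6].) Suppose that $\Sha(J)$ is finite. Then
\[0\to\Sha(J)\to H^1(F,J)\to\bigoplus_vH^1(F_v,J)\to J(F)^*\to0\]
is exact. Let $T$ be a $J$-torsor, and let $t_v\in T(F_v)$ satisfy $\sum_v\inv_v\beta(t_v)=0$ for all $\beta\in\Br_{1/2}(T)$. Given open subgroups $G_v\subseteq J(F_v)$, with equality for almost all $v$, there is $t\in T(F)$ such that $t-t_v\in G_v$ for all $v$.

\smallskip
The statement about $T$ is the geometric form of Cassels--Tate duality. Manin's description of the Cassels--Tate pairing shows that $T$ is trivial, and the approximation is then the dual of the exact sequence; see \cite{Wang} and \cite{Creutz}[\S1].

We note two consequences of (II). First, by the local form of (\ref{kappa}), the kernel of $\Br(F_v)\to\Br(X_v)$ is cyclic of order $\delta_v$. Second, every character of $H^1(F_v,P)$ is evaluation at an element of $\Pic^0(X_v)$. Indeed, by (\ref{degseq}) the points of $J(F_v)$ which define such characters form a subgroup of index $\delta_v'$. This subgroup contains $\Pic^0(X_v)$, which has the same index.

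\begin{prop}\label{brauerprop} $\Br(\X)$ is finite if and only if $\Sha(J)$ is finite, and in that case
\begin{equation}\#\Br(\overline\X)\cdot\delta^2\alpha^2=\#\Sha(J)\prod_v\delta_v\delta_v'.\label{brauerformula}\end{equation}
\end{prop}

\begin{proof} Consider the following four sequences, placed in degrees $0,1,2$:
\[\begin{array}{lccccc}
A:&\Br(F)&\to&\bigoplus_v\Br(F_v)&\to&\bq/\bz\\[3pt]
B:&\Br(X)&\to&\bigoplus_v\Br(X_v)&\to&\Pic(X)^*\\[3pt]
C:&H^1(F,P)&\to&\bigoplus_vH^1(F_v,P)&\to&\Pic^0(X)^*\\[3pt]
D:&H^1(F,J)&\to&\bigoplus_vH^1(F_v,J)&\to&J(F)^*.
\end{array}\]
The maps on the right are sums of local invariants. By class field theory $A$ is an acyclic complex, and the reciprocity law shows that the others are complexes. From (\ref{hs}), (\ref{degseq}) and (II) we get exact sequences of complexes
\begin{equation}0\to A_0\to A\to B\to C\to0,\qquad 0\to D_0\to D\to C\to0,\label{fourcomplexes}\end{equation}
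where $A^2\to B^2$ is dual to the degree, and $A_0$ and $D_0$ are defined as the kernels. The terms of these kernels are finite, of orders
\[A_0:\quad \alpha\delta/\delta',\quad \prod_v\delta_v,\quad \delta;\qquad\qquad D_0:\quad\delta',\quad\prod_v\delta_v',\quad\alpha.\]
Hence the maps from $H^0(B)=\Br(\overline\X)$ and from $H^0(D)=\Sha(J)$ to $H^0(C)$ have finite kernel and cokernel. For real $v$ the group $\Br(X_v)$ is finite by (\ref{hs}), (\ref{degseq}) and (II), so $\Br(\overline\X)$ has finite index in $\Br(\X)$. This proves the first assertion.

Now let $\Sha(J)$ be finite, and write $\chi=\#H^0\cdot\#H^2/\#H^1$. By (III) we have $H^1(D)=H^2(D)=0$, so (\ref{fourcomplexes}) gives
\[\chi(B)=\frac{\chi(A)\,\chi(D)}{\chi(A_0)\,\chi(D_0)}=\frac{\#\Sha(J)\prod_v\delta_v\delta_v'}{\alpha^2\delta^2}.\]
The functor $H^2$ is right exact on our complexes, so $H^2(C)=0$ and then $H^2(B)=0$. By Lemma \ref{middle} below, $H^1(B)=0$. Thus $\chi(B)=\#\Br(\overline\X)$.
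\end{proof}

\begin{lemma}\label{middle} If $\Sha(J)$ is finite, then $H^1(B)=0$.
\end{lemma}

\begin{proof} Let $b=(b_v)\in B^1$ map to zero in $\Pic(X)^*$, and let $\phi=(\phi_v)$ be a character of $B^1$ which vanishes on the image of $\Br(X)$. We must show that $\phi(b)=0$.

Since $A$ is acyclic, the pullback of $\phi$ to $\bigoplus_v\Br(F_v)$ is $n\sum_v\inv_v$ for some $n\in\hat\bz$. Evaluation at a divisor of degree $\delta$ on $X$ is a character of $B^1$ which kills both $\Br(X)$ and $b$, and which pulls back to $\delta\sum_v\inv_v$. After adding a $\hat\bz$-multiple of it to $\phi$, we may assume that $n$ is an integer greater than $2g$.

The integer $n$ kills the kernel of $\Br(F_v)\to\Br(X_v)$. So $\delta_v$ divides $n$, and $X_v$ has a divisor of degree $n$. Evaluation at this divisor differs from $\phi_v$ by a character of $H^1(F_v,P)$, that is, by evaluation at a divisor of degree zero. Hence $\phi_v$ is itself evaluation at a divisor $z_v$ of degree $n$. As $n>2g$, this divisor is very ample, and by Bertini's theorem we may take it effective and reduced.

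Let $T=\Pic^n_{X/F}$. Since $\phi$ kills $\Br(X)$, Lemma \ref{symmetric} below and the reciprocity law show that $\sum_v\inv_v\beta([z_v])=0$ for all $\beta\in\Br_{1/2}(T)$. Let $e_v$ be the order of $b_v$, and put $G_v=e_v\Pic^0(X_v)$. This group contains $e_v\delta_v'J(F_v)$, so it is open, and it equals $J(F_v)$ for almost all $v$. By (III) there is $t\in T(F)\subseteq P(F)$ with $t-[z_v]\in G_v$ for all $v$. In particular $t$ lies in every $\Pic(X_v)$. Its image in $\Br(F)$ under (\ref{hs}) is thus locally trivial, hence zero, and so $t\in\Pic(X)$. We conclude that
\[\phi(b)=\sum_v\inv_vb_v(z_v)=\sum_v\inv_vb_v(t)=0.\qedhere\]
\end{proof}

\begin{lemma}\label{symmetric} Let $n\geq1$, $T=\Pic^n_{X/F}$ and $\beta\in\Br_{1/2}(T)$. There are $b\in\Br(X)$ and $c\in\Br(F)$ such that
\[\beta([z])=b(z)+c\quad\text{in }\Br(K)\]
for every field $K\supseteq F$ and every reduced effective divisor $z$ of degree $n$ on $X_K$.
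\end{lemma}

\begin{proof} Let $W=\Sym^nX$, and let $\pi:W\to T$ send a divisor to its class. The universal divisor in $X\times W$ is finite and flat over $W$. Pulling back to it and taking the norm defines maps $\Nm:H^i(X,\bg_m)\to H^i(W,\bg_m)$, over $F$ and over $\overline F$, which are compatible with the Hochschild--Serre spectral sequences. Since norms commute with base change, we have $(\Nm b)(z)=b(z)$ for $b\in\Br(X)$ and $z$ as in the statement.

Choose $x_0\in X(\overline F)$, and let $\lambda:\Pic^0T_{\overline F}\to\Pic X_{\overline F}$ be pullback along $x\mapsto[x+(n-1)x_0]$. Elements of $\Pic^0T_{\overline F}$ are translation invariant. So $\lambda$ does not depend on $x_0$, and it is therefore Galois equivariant. We claim that
\begin{equation}\pi^*L\cong\Nm(\lambda L)\qquad\text{for }L\in\Pic^0T_{\overline F}.\label{normidentity}\end{equation}
Both sides pull back to $(\lambda L)^{\boxtimes n}$ on $X^n_{\overline F}$. For the right side, this holds because the universal divisor becomes the sum of the graphs of the $n$ projections. For the left side, take $[nx_0]$ as the origin of $T_{\overline F}$, and recall that an element $L$ of $\Pic^0$ pulls back to $L^{\boxtimes n}$ under the $n$-fold sum. It remains to see that $\Pic W_{\overline F}\to\Pic X^n_{\overline F}$ is injective. If a line bundle becomes trivial on $X^n_{\overline F}$, the symmetric group acts on a trivializing section through a character. Evaluation at a point of the diagonal shows that this character is trivial, so the section descends. This proves (\ref{normidentity}).

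Let the image of $\beta$ in $H^1(F,\Pic T_{\overline F})$ come from $a\in H^1(F,\Pic^0T_{\overline F})$. By (\ref{hs}) we can lift $\lambda(a)\in H^1(F,P)$ to $b\in\Br(X)$. The class $\pi^*\beta-\Nm b$ vanishes on $W_{\overline F}$, and by (\ref{normidentity}) its image in $H^1(F,\Pic W_{\overline F})$ is zero. It therefore comes from some $c\in\Br(F)$. Evaluating at $z\in W(K)$ gives the lemma.
\end{proof}

\section{Equivalence of the two conjectures}\label{sec:proof}

We now prove the Theorem. Part b) is contained in Proposition \ref{brauerprop}.

For finite $v$, let $\mu_v^\Lambda$ be the Haar measure on $\fg\otimes_FF_v$ which gives volume one to the closure of $\Lambda$, and let $\vol^\Lambda$ be the corresponding volume. Let $L_v(J,s)$ be the Euler factor of $L(J,s)$, and $k$ the residue field at $v$. All that we need about the N\'eron model is the identity
\begin{equation}L_v(J,1)\cdot\vol^\Lambda(J(F_v))=\#\Phi_v.\label{neron}\end{equation}
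It holds for every abelian variety, and is the usual link between (\ref{leadJ}) and Tate's formulation by measures; see \cite{Tate}[\S1] and \cite{Milne72}[\S1]. Indeed, the volume is $\#\J(k)/(\#k)^g$ by smoothness, $\#\J(k)=\#\Phi_v\cdot\#\J^0(k)$ by Lang's theorem, and $L_v(J,1)^{-1}=\#\J^0(k)/(\#k)^g$.

Let $\Sigma$ be a finite set of finite places outside which $\X$ is smooth over $\co_F$ and $\mu_v=\mu_v^\Lambda$. At a finite place $v\notin\Sigma$ we have $V_v=0$ and $\delta_v=\delta_v'=1$. We also have $\zeta_v(H^1,s)=L_v(J,s)$ there, by Weil's formula for the Zeta function of a smooth curve. Hence
\[Q(s)=\prod_{v\in\Sigma}\zeta_v(H^1,s)/L_v(J,s).\]
This function is meromorphic on $\bc$. By Proposition \ref{localprop} and (\ref{neron}), its order at $s=1$ is $\sum_v\rank V_v$. A rational function on $\X$ with vertical divisor lies in $F^\times$, so restriction to the generic fibre gives an exact sequence
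\begin{equation}0\to\bigoplus_{v\in\Sigma}V_v\to\Pic^0(\X)/\Pic(\co_F)\to\Pic^0(X)\to0.\label{globalpic}\end{equation}
Since $\Pic^0(X)$ has finite index $\alpha$ in $J(F)$, this proves a).

We turn to c). Let $[\Lambda:\overline M]$ be the generalized index of the two lattices, which is the product of the local indices. The normalizations of the measures and (\ref{periods}) give
\[\prod_{v\in\Sigma}\frac{\mu_v^\Lambda}{\mu_v}=\frac{\#M_{tor}}{[\Lambda:\overline M]}=\frac{\Omega(\X)}{\Omega(\J)}.\]
Divide (\ref{localformula}) by (\ref{neron}), use $\alpha_v=\delta_v'$, and multiply over $\Sigma$. The result is
\begin{equation}Q^*(1)=\frac{\Omega(\X)}{\Omega(\J)}\prod_{v\in\Sigma}\frac{\delta_v\delta_v'\,\Delta(V_v)}{\#\Phi_v}.\label{Qstar}\end{equation}

The groups $V_v$ are mutually orthogonal for the Arakelov pairing. By the theorem of Faltings \cite{Faltings}[Thm.~4] and Hriljac \cite{Hriljac}[Thm.~3.1], the pairing on their orthogonal complement corresponds under (\ref{globalpic}) to the negative of the N\'eron--Tate pairing on $\Pic^0(X)\otimes\br=J(F)\otimes\br$. Now $\Delta(N)$ is the absolute Gram determinant of any maximal independent subset of $N$, divided by the square of the index of its span. For the middle group of (\ref{globalpic}), choose a subset which extends one for $\bigoplus V_v$. Then the index factors along (\ref{globalpic}), and so does the determinant, by orthogonal projection. Since $\Delta(\Pic^0(X))=\alpha^2\Delta(J(F))$, we get
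\begin{equation}\Delta\bigl(\Pic^0(\X)/\Pic(\co_F)\bigr)=\alpha^2\,\Delta(J(F))\prod_{v\in\Sigma}\Delta(V_v).\label{regulators}\end{equation}
Complex places contribute nothing to any of our products. By (\ref{regulators}), the right hand side of (\ref{leadX}) divided by that of (\ref{leadJ}) is therefore
\[\frac{\#\Br(\overline\X)\,\delta^2\alpha^2}{\#\Sha(J)\prod_{v\text{ real}}\delta_v\delta_v'}\cdot\frac{\Omega(\X)}{\Omega(\J)}\prod_{v\in\Sigma}\frac{\Delta(V_v)}{\#\Phi_v}.\]
By (\ref{brauerformula}) the first factor is $\prod_{v\in\Sigma}\delta_v\delta_v'$. So the whole expression equals (\ref{Qstar}), and the Theorem is proved.\qed

\begin{remark} In \cite{FS} the quantities $\zeta_v^*(H^1,1)/L_v(J,1)$, $\#\Phi_v$ and $\mu_v^\Lambda/\mu_v$ are each determined from the special fibre of $\X$ or compared with it. In particular $\mu_v^\Lambda=\mu_v$, which is the theorem of Liu, Lorenzini and Raynaud. The proof above determines none of the three separately: $\#\Phi_v$ and $\Omega(\X)/\Omega(\J)$ occur on both sides of the final identity and cancel.
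\end{remark}

\end{document}
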